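\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Braak's conjecture]{Braak's conjecture on the spectrum of the quantum Rabi model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{47B36; 81Q10; 34B24; 33C45}

\keywords{quantum Rabi model, Braak's conjecture, Jacobi matrix, commutator method, Sturm--Liouville problem}


\begin{abstract}
We settle Braak's conjecture on how the eigenvalues of the quantum Rabi model are distributed among the intervals between consecutive integers. The position of every eigenvalue relative to every nonnegative integer is read off from a single Sturm--Liouville problem of Laguerre type. The first assertion of the conjecture, which forbids two adjacent empty intervals, is true for all parameters. The other two assertions bound the number of eigenvalues from above. They are true from an explicit integer on, and without exception if the coupling constant is at most one. In general they are false, since one interval may contain arbitrarily many eigenvalues.
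\end{abstract}

\maketitle

\section{Introduction}

A two-level atom coupled to one mode of light is described by the quantum Rabi Hamiltonian
\[
 H_{\rm R}=a^{*}a+g\,\sigma_{x}(a+a^{*})+\Delta\,\sigma_{z},\qquad g,\Delta>0,
\]
acting on $\ell^{2}(\N_{0})\otimes\C^{2}$. Here $ae_{k}=\sqrt{k}\,e_{k-1}$ on the standard basis and $\sigma_{x},\sigma_{z}$ are Pauli matrices. Write $N:=a^{*}a$ and $\Pi:=(-1)^{N}$. The Hamiltonian commutes with the parity $\sigma_{z}\Pi$. Accordingly, $H_{\rm R}+g^{2}$ is the orthogonal sum of the two Jacobi operators $H(\Delta)$ and $H(-\Delta)$, where
\begin{equation}
 H(\delta):=(a^{*}+g)(a+g)+\delta\,\Pi,\qquad\delta\in\R.
\label{eq:H}
\end{equation}
The eigenvalues $x_{0}(\delta)<x_{1}(\delta)<\cdots$ of $H(\delta)$ are simple, and $x_{k}(0)=k$. No closed formula for them is known if $\delta\neq0$.

In 2011, Braak~\cite{braak} expressed the noninteger eigenvalues of $H(\pm\Delta)$ as the zeros of two transcendental functions $G_{\pm}$ with poles at the nonnegative integers, and he conjectured how the zeros are placed among the poles. Fix one of the two signs and let $\mathcal{N}_{n}$ be the number of eigenvalues of $H(\pm\Delta)$ in $[n,n+1)$. \emph{Braak's conjecture}, also called the $G$-conjecture, states that, for all $n\in\N_{0}$,
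\begin{enumerate}[(G1)]
 \item $\mathcal{N}_{n}$ and $\mathcal{N}_{n+1}$ are not both zero;
 \item $\mathcal{N}_{n}\leq2$;
 \item $\mathcal{N}_{n}$ and $\mathcal{N}_{n+1}$ are not both greater than one.
\end{enumerate}
As in~\cite{rudnick}, we count all eigenvalues, including the integer ones, which occur only for exceptional parameters.

For $\Delta<1$, the conjecture is immediate from the bound $|x_{k}(\delta)-k|\leq|\delta|$. For general parameters, the results known to us are asymptotic. The expansion of large eigenvalues due to Boutet de Monvel and Zielinski~\cite{bz} shows that $x_{k}(\delta)-k\to0$, which yields (G1)--(G3) beyond an unspecified integer depending on $g$ and $\Delta$. Rudnick~\cite{rudnick} used this expansion to describe the pattern precisely for a set of integers $n$ of density one. In particular, he showed that almost every interval contains exactly two eigenvalues of $H_{\rm R}+g^{2}$. Such methods give no information on the part of the spectrum where $\Delta$ is not a small perturbation.

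Our approach resembles the commutator method, as applied by \v{S}tampach and \v{S}\v{t}ov\'{\i}\v{c}ek~\cite{ss} to weighted Hankel matrices. There one finds a Jacobi matrix $J$ commuting with the matrix under study, concludes that the latter is a function $h(J)$, and determines $h$. We fix the energy at an integer $n$ and regard $\delta$ as the spectral parameter. The values of $\delta$ for which $n\in\spec H(\delta)$ are then the eigenvalues of a full matrix built from Charlier polynomials. Its square is tridiagonal and splits into a finite and an infinite Jacobi matrix. The infinite one is equivalent to a differential operator in which $n$ enters as an additive constant, and this is what allows us to compare different integers.

Several ingredients have a history. The three-term recurrence we start from goes back to Schweber~\cite{schweber} and underlies the functions $G_{\pm}$. Degenerate integer eigenvalues were found by Judd~\cite{judd} and analyzed by Ku\'s~\cite{kus}, the nondegenerate ones were described in~\cite{mps}, and both kinds are treated in detail in~\cite{krw}. Labelling eigenvalues by continuation in a parameter is a device familiar from Slepian and Pollak~\cite{sp}. Finally, our counterexample is located at the excited-state phase transition found by Puebla, Hwang and Plenio~\cite{php}, who computed a logarithmic singularity of the semiclassical density of states there.

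The main results are stated in Section~\ref{sec:main}. Section~\ref{sec:prelim} introduces the Jacobi matrices and determines all integer eigenvalues together with their indices. The theorems are proved in Section~\ref{sec:proofs}. Section~\ref{sec:conseq} collects a few by-products concerning the special functions involved.

\section{Main results}\label{sec:main}

Throughout this section, $g,\Delta>0$ and $x_{k}^{\pm}:=x_{k}(\pm\Delta)$. Consider the Sturm--Liouville problem
\begin{equation}
 -sZ''-(1-s)Z'-\frac{\Delta^{2}}{4g^{2}-s}\,Z=\nu Z,\qquad 0<s<4g^{2},
\label{eq:SL}
\end{equation}
where $Z$ is bounded at $0$ and $Z(4g^{2})=0$. The differential expression is the Laguerre operator with an added Coulomb potential. Its eigenvalues are simple and we denote them by $\nu_{0}<\nu_{1}<\cdots$. They determine on which side of each nonnegative integer each eigenvalue of the Rabi model lies. We put $\sgn0:=0$, and an empty product equals~$1$.

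\begin{thm}\label{thm:sides}
 Let $k,n\in\N_{0}$.
 \begin{enumerate}[{\upshape i)}]
  \item If $k<n$, then $x_{k}^{\pm}<n$.
  \item If $k>n$, then
  \[
   \sgn(x_{k}^{+}-n)=\sgn(\nu_{2k-n}-n)\quad\mbox{ and }\quad\sgn(x_{k}^{-}-n)=\sgn(\nu_{2k-n-1}-n).
  \]
  \item If $k=n$, then
  \[
   \sgn(x_{n}^{+}-n)=-\prod_{m=0}^{n}\sgn(n-\nu_{m})\quad\mbox{ and }\quad\sgn(x_{n}^{-}-n)=-\prod_{m=0}^{n-1}\sgn(n-\nu_{m}).
  \]
 \end{enumerate}
\end{thm}

The first assertion of the conjecture follows with no restriction on the parameters.

\begin{thm}\label{thm:gap}
 For every $n\in\N_{0}$, each of the operators $H(\pm\Delta)$ has an eigenvalue in $(n,n+2)$.
\end{thm}

The other two assertions hold above an explicit threshold.

\begin{thm}\label{thm:upper}
 Let $n\in\N_{0}$.
 \begin{enumerate}[{\upshape i)}]
  \item If
  \begin{equation}
   n\geq g^{2}-\max\left\{1,\frac{\Delta+2}{3}\right\},
  \label{eq:threshold}
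  \end{equation}
  then each of the operators $H(\pm\Delta)$ has at most two eigenvalues in $[n,n+1]$ and at most three in $[n,n+2]$.
  \item If $n\geq g^{2}+\Delta-1$, then $x_{n+1}^{\pm}>n$ and $\sgn(x_{n}^{+}-n)=-\sgn(x_{n}^{-}-n)$. Consequently, $H_{\rm R}+g^{2}$ has exactly two eigenvalues in $(n,n+1)$, unless an endpoint is an eigenvalue.
 \end{enumerate}
\end{thm}

Part~(ii) removes the exceptional set of density zero from the count in~\cite{rudnick} mentioned above. Below the threshold~\eqref{eq:threshold}, the conjecture can fail by an arbitrarily large amount.

\begin{thm}\label{thm:fail}
 Let $\tau>1/2$ and $E_{0}>0$. There are $c_{0},\Delta_{0}>0$ such that, whenever
 \[
  \Delta\geq\Delta_{0},\qquad g^{2}=\tau\Delta,\qquad|x-(g^{2}-\Delta)|\leq E_{0},
 \]
 each of the operators $H(\pm\Delta)$ has at least $c_{0}\log\Delta$ eigenvalues in $(x-1/2,x+1/2)$.
\end{thm}

Taken together, these theorems decide the conjecture.

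\begin{cor}
 Assertion {\upshape(G1)} is true for all $g,\Delta>0$. Assertions {\upshape(G2)} and {\upshape(G3)} are true for every $n$ satisfying~\eqref{eq:threshold}, and hence for all $n\in\N_{0}$ if $g\leq1$ or $3g^{2}\leq\Delta+2$. Both are false for $n=\lceil g^{2}-\Delta\rceil$ if the ratio $g^{2}/\Delta\geq1$ is fixed and $\Delta$ is sufficiently large.
\end{cor}

\begin{rem}
 Theorem~\ref{thm:fail} shows that a threshold of the form $g^{2}-\theta\Delta-O(1)$ is impossible for $\theta\geq1$, while Theorem~\ref{thm:upper} admits $\theta=1/3$. We do not determine the best value of $\theta$, nor do we prove an upper bound matching $\log\Delta$.
\end{rem}

\section{Preliminaries}\label{sec:prelim}

We identify $e_{k}$ with the function $z^{k}/\sqrt{k!}$. Then $a=\dd/\dd z$, $a^{*}$ is multiplication by $z$, and $(\Pi f)(z)=f(-z)$. Let $\mathscr{E}$ be the space of entire functions of exponential type. It is invariant under $a$, $a^{*}$ and $\Pi$, and it consists of the vectors $\sum_{k}u_{k}e_{k}$ with
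\begin{equation}
 |u_{k}|\leq C^{k+1}/\sqrt{k!}\quad\mbox{ for some }C>0.
\label{eq:decay}
\end{equation}

Three infinite Jacobi matrices will appear, namely $H(\delta)$, $J_{n}^{>}$ and $R(\kappa)$. They are perturbations with relative bound zero of $N$, $\diag(j^{2})$ and $\Pi N$, respectively. By standard perturbation theory~\cite[Chaps.~V and~VII]{kato}, they are self-adjoint with compact resolvent, and the ordered eigenvalues of the first two are continuous in the parameters, $g=0$ included. For $g>0$, all eigenvalues are simple and analytic in $\delta$ or $\kappa$, and their derivatives are given by the Hellmann--Feynman formula.

A square summable solution of any of the three-term eigenvalue equations below satisfies $|u_{k}|\leq Ck^{-1/2}(|u_{k-1}|+|u_{k+1}|)$ for large $k$. Taking suprema over tails, we see that it satisfies~\eqref{eq:decay}. Hence all computations with eigenvectors take place in~$\mathscr{E}$.

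\subsection{The commuting Jacobi matrix}

Put $\gamma:=2g$, $b:=a+g$ and $H_{0}:=b^{*}b=H(0)$. The functions
\[
 f_{k}(z):=\frac{e^{-g^{2}/2}}{\sqrt{k!}}\,(z+g)^{k}e^{-gz},\qquad k\in\N_{0},
\]
form an orthonormal basis in which $bf_{k}=\sqrt{k}f_{k-1}$ and $H_{0}f_{k}=kf_{k}$. Expanding $\phi$ in this basis amounts to expanding $e^{gz}\phi(z)$ in powers of $z+g$. Thus~\eqref{eq:decay} characterizes $\mathscr{E}$ in this basis as well, and the first $j$ coefficients of $\phi$ vanish if and only if $\phi$ has a zero of order at least $j$ at $-g$.

For $x\in\R$, define
\[
 B_{x}:=(x-H_{0})\Pi\quad\mbox{ and }\quad T_{x}:=B_{x}^{2}.
\]
With $\phi=\Pi\psi$, we have
\begin{equation}
 H(\delta)\psi=x\psi\quad\Longleftrightarrow\quad B_{x}\phi=\delta\phi.
\label{eq:dual}
\end{equation}
The matrix of $B_{x}$ in the basis $\{f_{k}\}$ is full, see~\eqref{eq:charlier} below. It commutes with $T_{x}$, which is tridiagonal. Indeed, $\Pi b\Pi=\gamma-b$, and so $T_{x}=(x-H_{0})\bigl(x-(b^{*}-\gamma)(b-\gamma)\bigr)$. For $\phi=\sum_{k}u_{k}f_{k}$, the equation $T_{x}\phi=t\phi$ reads
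\begin{equation}
 (x-k)\left[(x-k-\gamma^{2})u_{k}+\gamma\sqrt{k}\,u_{k-1}+\gamma\sqrt{k+1}\,u_{k+1}\right]=tu_{k},\qquad k\in\N_{0}.
\label{eq:rec}
\end{equation}

For $n\in\N_{0}$, we introduce two symmetric Jacobi matrices, $J_{n}^{<}$ indexed by $1\leq j\leq n$ and $J_{n}^{>}$ indexed by $j\geq1$. Their entries are
\begin{align*}
 (J_{n}^{<})_{j,j}&:=j(j-\gamma^{2}), & (J_{n}^{<})_{j,j+1}&:=\gamma\sqrt{j(j+1)(n-j)},\\
 (J_{n}^{>})_{j,j}&:=j(j+\gamma^{2}), & (J_{n}^{>})_{j,j+1}&:=-\gamma\sqrt{j(j+1)(n+j+1)}.
\end{align*}

\begin{lem}\label{lem:split}
 Let $\Delta>0$ and $\mathcal{K}:=\{\phi\in\mathscr{E}\mid T_{x}\phi=\Delta^{2}\phi\}$. Then $\dim\mathcal{K}$ is the number of signs for which $x\in\spec H(\pm\Delta)$. If $x\notin\N_{0}$, then $\dim\mathcal{K}\leq1$. If $x=n\in\N_{0}$, then
 \[
  \mathcal{K}=\mathcal{K}^{<}\oplus\mathcal{K}^{>},
 \]
 where the vectors of $\mathcal{K}^{<}$ and $\mathcal{K}^{>}$ involve only $f_{k}$ with $k<n$ and $k>n$, respectively. The space $\mathcal{K}^{\lessgtr}$ is one-dimensional if $\Delta^{2}\in\spec J_{n}^{\lessgtr}$, and trivial otherwise.
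\end{lem}

\begin{proof}
 We have $\mathcal{K}=\ker(B_{x}-\Delta)\dotplus\ker(B_{x}+\Delta)$. The first claim follows from~\eqref{eq:dual} and the simplicity of the spectrum of $H(\pm\Delta)$. If $x\notin\N_{0}$, a solution of~\eqref{eq:rec} is determined by $u_{0}$. If $x=n$, the equation with $k=n$ gives $u_{n}=0$, and the equations with $k<n$ and $k>n$ decouple. The substitutions $u_{n\mp j}=\sqrt{j}\,d_{j}$ turn them into $J_{n}^{<}d=\Delta^{2}d$ and $J_{n}^{>}d=\Delta^{2}d$.
\end{proof}

\subsection{An equivalent Sturm--Liouville problem}

Denote the eigenvalues of $J_{n}^{>}$ by $t_{0}(n)<t_{1}(n)<\cdots$. They depend continuously on $g$ and tend to $1,4,9,\dots$ as $g\to0$.

\begin{lem}\label{lem:SL}
 Let $m,n\in\N_{0}$.
 \begin{enumerate}[{\upshape i)}]
  \item For all $\Delta>0$, one has $\sgn\bigl(t_{m}(n)-\Delta^{2}\bigr)=\sgn(\nu_{m}-n)$.
  \item The eigenvalues of $J_{n}^{<}$ are $t_{0}(n),\dots,t_{n-1}(n)$.
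  \item If $m\geq n$, then $t_{m}(n)>0$.
 \end{enumerate}
\end{lem}

\begin{proof}
 (i) The substitution
 \[
  y_{j}:=\frac{\sqrt{j\,(n+j)!}}{j!\,\gamma^{j}}\,d_{j},\qquad y_{0}:=0,
 \]
 transforms $J_{n}^{>}d=td$ into
 \[
  j(j+\gamma^{2})y_{j}-(n+j)y_{j-1}-\gamma^{2}j(j+1)y_{j+1}=ty_{j},\qquad j\geq1.
 \]
 In terms of $Y(w):=\sum_{j}y_{j}w^{j}$, this says
 \[
  w\left[(w-\gamma^{2})Y''+(1+\gamma^{2}-w)Y'-(n+1)Y\right]=tY.
 \]
 Putting $w=\gamma^{2}-s$ and $Z(s):=e^{-w}Y(w)$, we obtain
 \begin{equation}
  -sZ''-(1-s)Z'-nZ=\frac{t}{\gamma^{2}-s}\,Z,\qquad Z(\gamma^{2})=0.
 \label{eq:SLt}
 \end{equation}
 By~\eqref{eq:decay}, $d\in\ell^{2}$ if and only if $Z$ is entire of exponential type. Every entire solution of~\eqref{eq:SLt} has exponential type, because the coefficients of the normalized equation are bounded at infinity. Hence $t\in\spec J_{n}^{>}$ if and only if~\eqref{eq:SLt} has a nonzero entire solution.

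 The only finite singular points are $s=0$, with exponents $0,0$, and $s=\gamma^{2}$, with exponents $0,1$. A solution on $(0,\gamma^{2})$ vanishing at $\gamma^{2}$ is therefore analytic there. It extends to an entire function exactly when it has no logarithm at $0$. This is equivalent to its being bounded at $0$, and also to its belonging to
 \[
  \mathcal{D}:=\Bigl\{Z\in AC_{\rm loc}(0,\gamma^{2}]\Bigm|\int_{0}^{\gamma^{2}}s|Z'|^{2}\dd s<\infty,\ Z(\gamma^{2})=0\Bigr\}.
 \]
 On $\mathcal{D}$, we have $|Z(s)|^{2}\leq\log(\gamma^{2}/s)\int s|Z'|^{2}$. By dominated convergence, $\mathcal{D}$ embeds compactly into the $L^{2}$ spaces with the weights $e^{-s}$ and $e^{-s}/(\gamma^{2}-s)$. So the form
 \begin{equation}
  \int_{0}^{\gamma^{2}}\Bigl(s|Z'|^{2}-\nu|Z|^{2}-\frac{t}{\gamma^{2}-s}|Z|^{2}\Bigr)e^{-s}\dd s,\qquad Z\in\mathcal{D},
 \label{eq:form}
 \end{equation}
 defines two self-adjoint problems with discrete spectrum. For $t=\Delta^{2}$ fixed, the eigenvalues in $\nu$ are the numbers $\nu_{m}$. For $\nu=n$ fixed, the eigenvalues in $t$ are the numbers $t_{m}(n)$.

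 Now take $\nu=n$ and $t=\Delta^{2}$. By the min-max principle, the largest dimension of a subspace on which~\eqref{eq:form} is negative equals both $\#\{m\mid\nu_{m}<n\}$ and $\#\{m\mid t_{m}(n)<\Delta^{2}\}$. The same holds with nonstrict inequalities, and (i) follows.

 (ii) The operator $Z\mapsto(\gamma^{2}-s)\bigl(-sZ''-(1-s)Z'-nZ\bigr)$ preserves the span of $w,\dots,w^{n}$. It acts on the coefficients of $\sum_{j}z_{j}w^{j}$ by
 \[
  z_{j}\mapsto j(j-\gamma^{2})z_{j}-\gamma^{2}j(j+1)z_{j+1}-(n+1-j)z_{j-1}.
 \]
 This tridiagonal matrix has the same diagonal and the same products of opposite off-diagonal entries as $J_{n}^{<}$, so the two are similar. Thus the $n$ distinct eigenvalues of $J_{n}^{<}$ are eigenvalues of~\eqref{eq:SLt}, with polynomial eigenfunctions of degree at most $n$. Such an eigenfunction vanishes at $\gamma^{2}$ and so has at most $n-1$ zeros in $(0,\gamma^{2})$. By Sturm's comparison theorem, the eigenfunction belonging to $t_{m}(n)$ has at least $m$ zeros there. Hence only the indices $0,\dots,n-1$ can occur.

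 (iii) For $t=0$, the entire solutions of the differential equation in~\eqref{eq:SLt} are the multiples of the Laguerre polynomial $L_{n}$. By the count of zeros just used, $t_{m}(n)=0$ forces $m<n$. For $m\geq n$, the continuous function $g\mapsto t_{m}(n)$ therefore never vanishes, and it is positive for small $g$.
\end{proof}

\subsection{The integer eigenvalues and their indices}

We return to $B_{n}$. On an eigenvector of $T_{n}$ belonging to a simple eigenvalue $t_{m}(n)$, $m\geq n$, the operator $B_{n}$ acts as multiplication by a number $h(t_{m}(n))=\pm\sqrt{t_{m}(n)}$. We need this sign, as well as the index of the corresponding eigenvalue of $H(\delta)$.

\begin{prop}\label{prop:cross}
 Let $k,n\in\N_{0}$ and $\delta\neq0$. Then $x_{k}(\delta)=n$ if and only if one of the following holds:
 \begin{enumerate}[{\upshape a)}]
  \item $\delta^{2}=t_{m}(n)$ for some $m<n$, and $k=n$;
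  \item $\delta=(-1)^{n+m}\sqrt{t_{m}(n)}$ for some $m\geq n$, and $k=\lfloor(n+m+1)/2\rfloor$.
 \end{enumerate}
 In both cases, $x_{k}'(\delta)\neq0$.
\end{prop}

\begin{proof}
 By Lemmas~\ref{lem:split} and~\ref{lem:SL}, $n$ is an eigenvalue of both operators $H(\pm\delta)$ if $\delta^{2}=t_{m}(n)$ with $m<n$. It is an eigenvalue of exactly one of them if $\delta^{2}=t_{m}(n)$ with $m\geq n$, and of neither otherwise.

 To find the indices, we vary $g$. Suppose that $n$ stays an eigenvalue along a continuous path $g\mapsto\delta(g)$ over an interval of positive $g$. The sets $\{g\mid x_{k}(\delta(g))=n\}$ are closed and disjoint. Locally, only finitely many of them are nonempty, since $|x_{k}(\delta)-k|\leq|\delta|$. So the index $k$ is constant along the path.

 Let $m<n$ and $t_{m}(n)>0$. As $g\to\infty$, we have $J_{n}^{<}=-\gamma^{2}\diag(j)+O(\gamma)$, and so $t_{m}(n)\to-\infty$. Increase $g$ until $t_{m}(n)$ first vanishes. Both paths $\delta=\pm\sqrt{t_{m}(n)}$ end at $\delta=0$, where the eigenvalue $n$ has index $n$. This gives~(a).

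 Let $m\geq n$. Then $t_{m}(n)>0$ for all $g$, and exactly one pair consisting of a sign and an index occurs for each $g>0$. By the same argument, this pair is constant. Letting $g\to0$, we find that $n$ is the $k$th eigenvalue of $N+\delta\Pi$ with $|\delta|=m+1>n$. The diagonal entries $j+|\delta|$ of this matrix exceed $n$. The other entries are $j-|\delta|$, where $(-1)^{j}\delta<0$. The one equal to $n$ has $j=n+m+1$, and exactly $\lfloor j/2\rfloor$ entries are smaller. This gives~(b).

 It remains to treat the derivative. For vectors $\phi=\sum_{l\neq n}u_{l}f_{l}$ and $\tilde\phi=\sum_{l\neq n}\tilde{u}_{l}f_{l}$ in $\mathscr{E}$, put
 \begin{equation}
  [\phi,\tilde\phi]:=\sum_{l\neq n}\frac{\overline{u_{l}}\,\tilde{u}_{l}}{n-l}.
 \label{eq:indef}
 \end{equation}
 Then $[B_{n}\phi,\tilde\phi]=\langle\Pi\phi,\tilde\phi\rangle$, so $B_{n}$ is symmetric with respect to this form. If $B_{n}\phi=\delta\phi$ and $\|\phi\|=1$, the Hellmann--Feynman formula gives
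 \[
  x_{k}'(\delta)=\langle\Pi\phi,\phi\rangle=\delta\,[\phi,\phi].
 \]
 The form is positive on $\mathcal{K}^{<}$ and negative on $\mathcal{K}^{>}$, and it makes these spaces orthogonal. It is therefore nondegenerate on $\mathcal{K}$. The eigenvectors of $B_{n}$ form an orthogonal basis of $\mathcal{K}$ for this form, whence $[\phi,\phi]\neq0$.
\end{proof}

\subsection{A second Jacobi matrix}

The values of $\delta$ in case~(b) are themselves the eigenvalues of a symmetric Jacobi matrix, namely of
\[
 R(\kappa):=\Pi\bigl(N+\kappa+g(a^{*}-a)\bigr),\qquad\kappa\in\R.
\]

\begin{lem}\label{lem:R}
 For $n\in\N_{0}$, one has
 \[
  \spec R(n+1-g^{2})=\bigl\{(-1)^{n+m}\sqrt{t_{m}(n)}\bigm| m\geq n\bigr\}.
 \]
\end{lem}

\begin{proof}
 Write $R:=R(n+1-g^{2})$, so that $\Pi R\chi=(z-g)(\chi'+g\chi)+(n+1)\chi$. For $\chi\in\mathscr{E}$ and
 \begin{equation}
  \psi(z):=(z+g)^{n}(z-g)^{n+1}\chi(z),
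 \label{eq:factor}
 \end{equation}
 a direct differentiation gives
 \begin{equation}
  (H(\delta)-n)\psi=(z+g)^{n+1}(z-g)^{n}\,\Pi(R-\delta)\chi.
 \label{eq:intertw}
 \end{equation}

 Let $\delta$ be as in case~(b) of Proposition~\ref{prop:cross}, and let $\psi$ be the corresponding eigenvector. Then $\phi=\Pi\psi\in\mathcal{K}^{>}$, so $\psi$ has a zero of order at least $n+1$ at $g$. Since $(n-H_{0})\psi=\delta\phi$, it also has a zero of order at least $n$ at $-g$. Thus $\psi$ has the form~\eqref{eq:factor} with $\chi\in\mathscr{E}$, and $\delta\in\spec R$ by~\eqref{eq:intertw}.

 Conversely, let $R\chi=\delta\chi$ with $\chi\neq0$, and define $\psi$ by~\eqref{eq:factor}. Then $H(\delta)\psi=n\psi$. We have $\delta\neq0$, because $f_{n}(g)\neq0$. So $\Pi\psi\in\mathcal{K}^{>}$ is an eigenvector of $B_{n}$. Suppose that case~(a) occurs. The second eigenvector of $B_{n}$ in $\mathcal{K}$ is orthogonal to $\Pi\psi$ for the form~\eqref{eq:indef}, and hence lies in $\mathcal{K}^{<}$. This is impossible. Indeed, a vector of $\mathcal{K}^{<}$ is a polynomial times $e^{-gz}$, whereas its image under $B_{n}$ is a polynomial times $e^{gz}$. Hence case~(b) occurs.
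\end{proof}

\begin{lem}\label{lem:out}
 Let $\rho=\rho(\kappa)$ be an eigenvalue of $R(\kappa)$.
 \begin{enumerate}[{\upshape i)}]
  \item One has $|\rho|>\kappa$.
  \item If $\kappa\geq0$ or $|\rho|\geq1-3\kappa$, then $\rho\,\rho'>0$.
 \end{enumerate}
\end{lem}

\begin{proof}
 Let $\chi$ be a normalized eigenvector and write $\langle A\rangle:=\langle\chi,A\chi\rangle$. Since $e_{0}$ is not an eigenvector, $\langle N\rangle>0$. We have $\rho'=\langle\Pi\rangle$, and $a^{*}-a$ is skew-symmetric. The real part of $\langle\Pi R(\kappa)\rangle=\rho\langle\Pi\rangle$ therefore gives
 \begin{equation}
  \rho\,\rho'=\langle N\rangle+\kappa.
 \label{eq:HF}
 \end{equation}
 As $|\rho'|\leq1$, this proves~(i), and also~(ii) for $\kappa\geq0$.

 Let $\kappa<0$ and $|\rho|\geq1-3\kappa$. The commutator
 \[
  \bigl[R(\kappa),a^{2}-a^{*2}\bigr]=2\,\Pi\bigl(g(a^{*}-a)-a^{2}-a^{*2}\bigr)
 \]
 has zero expectation in $\chi$. It follows that
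 \[
  \rho=\langle R(\kappa)\rangle=\langle\Pi N\rangle+\langle\Pi(a^{2}+a^{*2})\rangle+\kappa\rho'.
 \]
 The first term is at most $\langle N\rangle$ in modulus. The second is at most $2\|a\chi\|\|a^{*}\chi\|<2\langle N\rangle+1$. Multiplying by $\sgn\rho$ and using~\eqref{eq:HF}, we get
 \[
  |\rho|<3\langle N\rangle+1+\frac{\kappa}{|\rho|}\,\rho\rho'=1-3\kappa+\Bigl(3+\frac{\kappa}{|\rho|}\Bigr)\rho\rho'.
 \]
 The factor in parentheses is positive, and so $\rho\rho'>0$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We put $\epsilon:=0$ when dealing with $H(\Delta)$ and $\epsilon:=1$ when dealing with $H(-\Delta)$. Where the sign is fixed, we write $x_{k}$ for $x_{k}^{\pm}$.

\subsection{Proof of Theorem~\ref{thm:sides}}

Fix $g$, $n$, $k$ and the sign, and regard $x_{k}-n$ as a function of $\Delta\geq0$. It equals $k-n$ at $\Delta=0$. On the span of those $e_{j}$ for which $\pm(-1)^{j}<0$, the quadratic form of $H(\pm\Delta)$ coincides with that of $N+g^{2}-\Delta$. By the min-max principle, our function tends to $-\infty$ as $\Delta\to\infty$. Its positive zeros are listed in Proposition~\ref{prop:cross}, and all of them are simple. Note that case~(b) with a given sign means $m=2k-n-\epsilon\geq n$.

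If $k<n$, there is no zero. This proves~(i).

If $k>n$, the only zero is at $\Delta^{2}=t_{2k-n-\epsilon}(n)$. Hence
\[
 \sgn(x_{k}-n)=\sgn\bigl(t_{2k-n-\epsilon}(n)-\Delta^{2}\bigr).
\]

If $k=n$, the zeros are at $\Delta^{2}=t_{m}(n)$ for those $m\leq n-\epsilon$ for which $t_{m}(n)>0$. The function changes sign at each of them and is eventually negative. Hence
\[
 \sgn(x_{n}-n)=-\prod_{m=0}^{n-\epsilon}\sgn\bigl(\Delta^{2}-t_{m}(n)\bigr).
\]
Lemma~\ref{lem:SL}(i) converts the last two formulas into (ii) and~(iii). \qed

\subsection{Proof of Theorem~\ref{thm:gap}}

Let $k$ be the least index with $x_{k}>n$. We show that $x_{k}<n+2$. If $k\leq n+1$, this is Theorem~\ref{thm:sides}(i).

Let $k\geq n+2$. Then $k-1>n$ and $x_{k-1}\leq n$, so Theorem~\ref{thm:sides}(ii) gives $\nu_{m}\leq n$ for
\[
 m:=2(k-1)-n-\epsilon=2k-(n+2)-\epsilon.
\]
Thus the same $\nu_{m}$ governs the position of $x_{k}$ relative to $n+2$. If $k>n+2$, part~(ii) applied to the integer $n+2$ yields $x_{k}<n+2$. If $k=n+2$, then $m=n+2-\epsilon$. All factors in part~(iii) for the integer $n+2$ are then positive, and again $x_{k}<n+2$. \qed

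\subsection{Proof of Theorem~\ref{thm:upper}}

Put $\kappa_{n}:=n+1-g^{2}$.

\subsubsection{The claim (i)}
Condition~\eqref{eq:threshold} says that $\kappa_{n}\geq0$ or $\Delta\geq1-3\kappa_{n}$. By Lemma~\ref{lem:out}(ii), for $\kappa\geq\kappa_{n}$, an eigenvalue of $R(\kappa)$ can pass through $\pm\Delta$ only with strictly increasing modulus. So $R(\kappa_{n}+1)$ has no more eigenvalues in $[-\Delta,\Delta]$ than $R(\kappa_{n})$ has in $(-\Delta,\Delta)$. By Lemmas~\ref{lem:R} and~\ref{lem:SL}(i), this means that
\[
 \#\{m\geq n+1\mid\nu_{m}\leq n+1\}\leq\#\{m\geq n\mid\nu_{m}<n\}.
\]
If $m\geq n$ and $\nu_{m}\geq n$, the right-hand side is at most $m-n$. Consequently,
\begin{equation}
 m\geq n\ \mbox{ and }\ \nu_{m}\geq n\quad\Longrightarrow\quad\nu_{m+1}>n+1.
\label{eq:step}
\end{equation}
Take $m=2k-n-\epsilon$, so that $m+1=2(k+1)-(n+1)-\epsilon$. Theorem~\ref{thm:sides}(ii) turns~\eqref{eq:step} into
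\begin{equation}
 k>n\ \mbox{ and }\ x_{k}\geq n\quad\Longrightarrow\quad x_{k+1}>n+1.
\label{eq:step2}
\end{equation}
This also holds with $n+1$ in place of $n$, since $n+1$ satisfies~\eqref{eq:threshold} too.

Let $k$ be the least index with $x_{k}\geq n$. By Theorem~\ref{thm:sides}(i), $k\geq n$. Thus $k+1>n$ and $x_{k+1}>n$. Two applications of~\eqref{eq:step2} give $x_{k+2}>n+1$ and $x_{k+3}>n+2$, as claimed.

\subsubsection{The claim (ii)}
Now $\kappa_{n}\geq\Delta$. Lemmas~\ref{lem:R} and~\ref{lem:out}(i) give $t_{n}(n)>\Delta^{2}$, that is, $\nu_{n}>n$. Parts (ii) and~(iii) of Theorem~\ref{thm:sides} then yield $x_{n+1}^{\pm}>n$ and $\sgn(x_{n}^{+}-n)=-\sgn(x_{n}^{-}-n)$. If $n$ is not an eigenvalue of $H_{\rm R}+g^{2}$, this operator therefore has exactly $2n+1$ eigenvalues below $n$. The same reasoning applies to $n+1$, and the claim follows. \qed

\subsection{Proof of Theorem~\ref{thm:fail}}

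Let $X:=a+a^{*}$ and $E:=x-(g^{2}-\Delta)$, so that $|E|\leq E_{0}$. Put $p:=1-\epsilon$ and let $P$ be the orthogonal projection onto the span of the $e_{k}$ with $k\not\equiv p\pmod 2$. Then
\[
 H(\pm\Delta)-x=N+gX+2\Delta P-E.
\]
For a finite sum $u=\sum_{j}u_{j}e_{2j+p}$, define
\[
 \psi:=u-\frac{g}{2\Delta}Xu.
\]
Since $Pu=0$ and $PXu=Xu$, we have $\|\psi\|\geq\|u\|$ and
\begin{equation}
 (H(\pm\Delta)-x)\psi=(F-E)u-\frac{g}{2\Delta}(N-E)Xu,\qquad F:=N-\frac{\tau}{2}X^{2}.
\label{eq:quasi}
\end{equation}
The operator $F$ is the effective Hamiltonian of~\cite{hpp}. With $\alpha:=p+1/2$, it acts as
\[
 (Fu)_{j}=\Bigl((1-\tau)(2j+p)-\frac{\tau}{2}\Bigr)u_{j}-\tau\sqrt{(j+1)(j+\alpha)}\,u_{j+1}-\tau\sqrt{j(j-1+\alpha)}\,u_{j-1}.
\]
For $\tau\neq1$, this is, up to signs and an affine transformation, the Jacobi matrix behind~\cite[Thm.~1]{ss}. It passes from the Meixner to the Meixner--Pollaczek polynomials as $\tau$ crosses $1/2$, and its spectrum then fills the real line. We exploit this by constructing many approximate eigenvectors with disjoint supports.

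Define $\varphi\in(0,\pi)$, $\Lambda$ and $\sigma$ by
\[
 \tau\cos\varphi=1-\tau,\qquad\Lambda:=\tau\sin\varphi=\sqrt{2\tau-1},\qquad2\Lambda\sigma=E+\tfrac12.
\]
Choose $L>0$ and $\eta\in C_{c}^{\infty}(0,L)$ such that $\|\eta\|_{L^{2}}=1$ and $2\Lambda\|\eta'\|_{L^{2}}\leq1/8$. For $r\in\N$, let
\[
 u_{j}^{(r)}:=e^{\ii\varphi j}v(j),\qquad v(y):=y^{-1/2+\ii\sigma}\,\eta(\log y-rL).
\]
The derivatives satisfy $v^{(l)}(y)=O(y^{-1/2-l})$ for $l=0,1,2$. Here and below, the constants are uniform in $r$ and in $|E|\leq E_{0}$. Taylor's formula and the expansion $\sqrt{(j+1)(j+\alpha)}=j+(\alpha+1)/2+O(1/j)$ give
\begin{align*}
 e^{-\ii\varphi j}\bigl(Fu^{(r)}\bigr)_{j}&=-\tfrac12v(j)-2\ii\Lambda\bigl(jv'(j)+\tfrac12v(j)\bigr)+O(j^{-3/2})\\
 &=Ev(j)-2\ii\Lambda\,j^{-1/2+\ii\sigma}\,\eta'(\log j-rL)+O(j^{-3/2}).
\end{align*}
For large $r$, the left-hand side vanishes unless $e^{rL}<j<e^{(r+1)L}$. Comparing sums with integrals, we get
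\[
 \lim_{r\to\infty}\|u^{(r)}\|=1\quad\mbox{ and }\quad\limsup_{r\to\infty}\|(F-E)u^{(r)}\|\leq\tfrac18.
\]
Hence there is $r_{0}$, independent of $\Delta$ and $E$, such that $\|(F-E)u^{(r)}\|\leq\|u^{(r)}\|/4$ for all $r\geq r_{0}$.

Suppose in addition that $e^{(r+1)L}\leq\Delta^{1/4}$. Since $g/\Delta=\sqrt{\tau/\Delta}$, the last term in~\eqref{eq:quasi} has norm $O(\Delta^{-1/2+3/8})\|u^{(r)}\|$. For $\Delta$ large enough, the vector $\psi^{(r)}$ associated with $u^{(r)}$ therefore satisfies
\begin{equation}
 \|(H(\pm\Delta)-x)\psi^{(r)}\|<\tfrac12\|\psi^{(r)}\|.
\label{eq:half}
\end{equation}

After enlarging $r_{0}$, both $\psi^{(r)}$ and its image under $H(\pm\Delta)-x$ involve only those $e_{k}$ with $2e^{rL}<k<2e^{(r+1)L}$. These ranges are disjoint. So~\eqref{eq:half} holds for every nonzero vector in the span of the admissible $\psi^{(r)}$. This span has dimension at least $(\log\Delta)/(4L)-r_{0}-1$. By the spectral theorem, $H(\pm\Delta)$ has at least that many eigenvalues in $(x-1/2,x+1/2)$. \qed

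\section{Consequences for special functions}\label{sec:conseq}

We close with three by-products of the proofs.

First, we have produced eigenvectors of a matrix of Charlier polynomials $C_{k}(l;\gamma^{2})={}_{2}F_{0}(-k,-l;\,;-\gamma^{-2})$. Expanding $e^{gz}f_{l}(-z)$ in powers of $z+g$, one finds
\begin{equation}
 \langle f_{k},B_{x}f_{l}\rangle=(x-k)\,e^{-\gamma^{2}/2}\frac{\gamma^{k+l}}{\sqrt{k!\,l!}}\,C_{k}(l;\gamma^{2}).
\label{eq:charlier}
\end{equation}
Let $m\geq n$, and let $y_{j}$ be the Taylor coefficients of the confluent Heun function $Y$ from the proof of Lemma~\ref{lem:SL}, with $t=t_{m}(n)$. Then~\eqref{eq:dual} and Proposition~\ref{prop:cross}(b) give, for $j\geq1$,
\[
 \sum_{l=1}^{\infty}\frac{l!\,\gamma^{2(n+l)}}{(n+l)!}\,C_{n+j}(n+l;\gamma^{2})\,y_{l}=(-1)^{n+m+1}e^{\gamma^{2}/2}\sqrt{t_{m}(n)}\,(j-1)!\,y_{j}.
\]

Second, the accessory parameters of these functions interlace:
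\[
 t_{m}(n+1)<t_{m}(n)<t_{m+1}(n+1),\qquad m\geq n\geq g^{2}-1.
\]
Both inequalities are obtained by choosing $\Delta^{2}=t_{m}(n)$, so that $\nu_{m}=n$. The first then follows from Lemma~\ref{lem:SL}(i), and the second from the same lemma and~\eqref{eq:step}.

Third, all level crossings of the Rabi model can be labelled and counted. If $x_{k}^{+}=x_{l}^{-}$, then $\dim\mathcal{K}=2$ in Lemma~\ref{lem:split}. So the common value is an integer $n$ and $\Delta^{2}\in\spec J_{n}^{<}$, as is known from~\cite{kus,braak}. Proposition~\ref{prop:cross} adds that $k=l=n$. By continuity from $\Delta=0$, it follows that
\[
 \max\{x_{k}^{+},x_{k}^{-}\}<\min\{x_{k+1}^{+},x_{k+1}^{-}\},\qquad k\in\N_{0}.
\]

As functions of $g$, the distinct numbers $t_{0}(n),\dots,t_{n-1}(n)$ start from positive values and tend to $-\infty$. One of them vanishes exactly when $L_{n}(4g^{2})=0$, which happens for $n$ values of $g$. Hence each of them changes sign exactly once. For fixed $g$, the number of $\Delta>0$ with $x_{n}^{+}=x_{n}^{-}$ thus equals the number of zeros of $L_{n}$ in $(4g^{2},\infty)$. This is the counterpart of the count of Ku\'s~\cite{kus}, in which $\Delta$ is fixed and $g$ varies.

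\end{document}
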